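# Stopping the Lasso Path with False Discovery Rate Control for Every Design

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider where to stop along a regression path, in a Gaussian model whose fixed design may have more columns than rows. We prove that the Benjamini–Hochberg rule, applied directly to the knots of the lasso, controls the false discovery rate in finite samples for every design and every mean vector. Here a selection is false if it does not point toward the true residual of the fit made without it. Adding an explicit margin gives finite-sample control for the selected-model and full-model nulls, and a companion rule handles the incremental null along any path. For $s$-sparse signals and typical Gaussian designs, the full-model procedure finds $k$ coefficients once they exceed, in noise units, $\sqrt{2\log(p/k)}+Cs\log(p/s)/\sqrt{nk}$. When $k$ is comparable to $s$, it attains the sharp orthogonal-design boundary as long as $s\log^2(p/s)=o(n)$. A lower bound shows that the second term is unavoidable.

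*Keywords:* false discovery rate, lasso, stopping rule, fixed design, high-dimensional regression

## 1. Introduction

Suppose that we observe
$$y=\mu+\varepsilon,\qquad \varepsilon\sim\mathcal N(0,\sigma^2I_n),$$
together with a fixed matrix $X\in\mathbb R^{n\times p}$ whose columns $x_j$ have unit length, and that we run the lasso from large penalties to small ones. We want to stop at a model whose false discovery rate (FDR; Benjamini and Hochberg, 1995) is at most $\alpha$. G'Sell et al. (2016) cast this as a problem of testing ordered hypotheses, and gave stopping rules that are valid when the null $p$-values are independent. The pathwise tests available to them had this property only for orthogonal $X$. They left open how to obtain finite-sample guarantees and comparable power for general $X$.

In this paper we obtain such guarantees without constructing independent $p$-values. Once the lasso has selected a variable, pushing $y$ further along that variable changes neither the residual nor the selected set. We show that this invariance can replace independence in the analysis of the Benjamini–Hochberg (BH) procedure.

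### 1.1 Variable Selection along the Lasso Path

The lasso (Tibshirani, 1996) at penalty $\lambda>0$ minimizes $\frac12\|y-Xb\|^2+\lambda\|b\|_1$. A vector $b$ with residual $r=y-Xb$ is a solution if and only if
$$x_j^\top r=\lambda\operatorname{sign}(b_j)\ \text{ when } b_j\ne0,\qquad |x_j^\top r|\le\lambda\ \text{ otherwise}.\tag{1}$$
The residual is unique. We do not assume that $b$ is.

For a set $T$ of columns, let $P_T$ be the projection onto their span and let $G_T=X_T^\top X_T$. When $G_T$ is invertible, $\beta^T=G_T^{-1}X_T^\top\mu$ is the vector of population coefficients in model $T$.

Suppose that variable $j$ belongs to the selected model $A$ with sign $\zeta_j$. There are several senses in which this may be a mistake. In each of them we also count a wrong sign as an error.

- **The Fitted-Model Null.** Let $\hat\mu^{(-j)}(\lambda)$ be the lasso fit computed without column $j$, and put
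$$\theta_j(\lambda)=x_j^\top\{\mu-\hat\mu^{(-j)}(\lambda)\}.$$
The selection is false if $\zeta_j\theta_j(\lambda)\le0$. Equivalently, no positive multiple of $\zeta_jx_j$ can be added to that fit so as to reduce its true squared error.
- **The Selected-Model Null.** The selection is false if $\zeta_j\beta^A_j\le0$. This is the target of Berk et al. (2013). Its error rate is a directional form of the false variable rate of G'Sell et al. (2013).
- **The Full-Model Null.** If $\mu=X\beta$ for a sparse $\beta$, the selection is false if $\zeta_j\beta_j\le0$.
- **The Incremental and Complete Nulls.** Along a nested path $M_0\subset M_1\subset\cdots$, the incremental null at step $i$ is $P_{M_i}\mu=P_{M_{i-1}}\mu$. The complete null, $\mu=P_{M_{i-1}}\mu$, implies it.

The last three of these nulls are the ones listed by G'Sell et al. (2016). For orthonormal $X$, all except the complete null concern the same parameter $x_j^\top\mu$.

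**Example.** Let $p=2$, $x_1^\top x_2=\rho>0$ and $\mu=\beta_1x_1$. If $x_1^\top y>\lambda$, then $\theta_2(\lambda)=\rho(\lambda-x_1^\top\varepsilon)$, which is usually positive. Selecting $x_2$ with a positive sign is then correct under the fitted-model null, because it undoes some shrinkage. It is false under the full-model null. A guarantee for the first null therefore does not imply one for the others, and we treat them separately.

### 1.2 Stopping Rules for Arbitrary Designs

Write $\bar\Phi=1-\Phi$ for the normal tail and $z_k(\alpha)=\bar\Phi^{-1}(\alpha k/2p)$. Our first rule, *KnotStop*, takes the largest lasso model whose size $k$ and penalty $\lambda$ satisfy $\lambda\ge\sigma z_k(\alpha)$. If the path never drops a variable and has knots $\lambda_1>\lambda_2>\cdots$, this is
$$\hat k=\max\{k:\ 2\bar\Phi(\lambda_k/\sigma)<\alpha k/p\}.$$
Theorem 2 shows that *KnotStop* controls the fitted-model FDR at level $\alpha$. There is no condition on $X$, $\mu$, $n$ or $p$, and no correction for dependence.

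Our second rule, *GuardedStop*, raises the threshold by a margin that vanishes for orthonormal designs. It controls the selected-model FDR for every $X$ and $\mu$, and the full-model FDR for every $s$-sparse $\beta$ (Theorem 5). Theorems 7 and 8 give its power and show that the order of the margin cannot be improved. Our third rule, *TrimmedStop*, controls the incremental FDR along any path (Theorem 6).

### 1.3 Related Work

The closest earlier work is that of Breheny (2019). He proposed $2p\bar\Phi(\lambda/\sigma)/|A|$ as an estimate of a marginal false discovery rate, and suggested using it to choose $\lambda$. *KnotStop* is essentially that suggestion, and our contribution is its guarantee. His theory is for a fixed penalty, and covers orthonormal designs and, asymptotically with $p$ fixed, uncorrelated noise features. He conjectured that the estimate is conservative for correlated noise features, which Theorem 4 proves. BH thresholds also appear in the penalties of Abramovich et al. (2006) and Bogdan et al. (2015), where exact FDR control requires orthogonality.

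Fithian et al. (2015) constructed independent pathwise $p$-values for the complete null. Their guarantee does not count a noise variable as false if it enters before the last signal. The tests of Tibshirani et al. (2016) address the incremental null, but they are dependent.

For the full-model null, fixed-design knockoffs (Barber and Candès, 2015) and conditional calibration (Fithian and Lei, 2022) need $n\ge p$, as does the fixed-design FDR estimator of Luo et al. (2024). When $p>n$, Candès et al. (2018) average over a known design distribution, and Barber and Candès (2019) test coefficients in a screened model. Javanmard and Javadi (2019) control the FDR asymptotically with the debiased lasso when $s=o(\sqrt n/\log^2p)$. Javanmard and Montanari (2018) allow larger $s$ for debiasing by averaging over Gaussian designs. Our guarantee holds in finite samples for the design at hand. Those two papers allow correlated covariates, whereas our sharp power result needs nearly orthogonal ones.

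Several of our tools are borrowed. Lemma 1 adapts the monotonicity argument of Benjamini and Yekutieli (2001) and Blanchard and Roquain (2008), applied along a line as in Fithian and Lei (2022). Targets that depend on a fit made without one variable appear in Lei et al. (2018). Bachoc et al. (2018) split submodel noise into marginal noise and a restricted-isometry remainder in order to control the familywise error rate. Our lower bound builds on the hidden-correlation construction of Cai and Guo (2017).

### 1.4 Outline of this paper

Section 2 develops *KnotStop*. Section 3 treats the classical nulls, and Section 4 studies power and optimality. Proofs are collected in Appendix A. The paper is theoretical and reports no simulations.

## 2. False Discovery Rate Control for Every Design

Throughout, $\xi=X^\top\varepsilon$. Each $\xi_j$ is $\mathcal N(0,\sigma^2)$, and their correlations are unrestricted. Levels lie in $(0,1)$, ties are broken by any measurable rule, and $\sigma$ is known unless stated otherwise.

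### 2.1 A BH-Type Procedure for the Lasso Knots

Consider first applying BH to the marginal statistics $x_j^\top y$. If we increase one rejected statistic by moving $y$ along $x_j$, the others move too, and the number of rejections may fall. BH can in fact exceed its level for correlated two-sided Gaussian tests (Dobriban, 2026), by a factor that is unbounded as $\alpha\to0$ (Lei, 2026). The following property rules out such a fall.

A *signed set* is a nonempty $B\subseteq\{1,\dots,p\}$ together with signs $\zeta\in\{\pm1\}^B$. Let $\mathcal C(y)$ be a collection of signed sets that depends measurably on $y$. We call it *persistent* if
$$(B,\zeta)\in\mathcal C(y),\quad j\in B,\quad t\ge0\quad\Longrightarrow\quad(B,\zeta)\in\mathcal C(y+t\zeta_jx_j).$$

**Lemma 1.** *Let $\mathcal C$ be persistent. Let $(\hat B,\hat\zeta)$ be a member of $\mathcal C(y)$ of largest size $\hat k$, with $\hat B=\emptyset$ and $\hat k=0$ if there is none. Then*
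$$\mathbb E\left[\frac{\#\{j\in\hat B:\ \hat\zeta_j\xi_j\ge\sigma z_{\hat k}(\alpha)\}}{\max(\hat k,1)}\right]\le\alpha.$$

The lasso supplies persistent collections. Suppose that $b$ is a solution for $(y,\lambda)$, that $b_j$ has sign $\zeta_j$, and that $e_j$ is the $j$th coordinate vector. By (1),
$$b+t\zeta_je_j\ \text{ is a solution for }\ (y+t\zeta_jx_j,\ \lambda)\ \text{ for every } t\ge0,\tag{2}$$
since the residual and the signs are unchanged. This leads to our main procedure.

**Procedure 1 (KnotStop).** Consider all penalties $\lambda$ and all lasso solutions at $\lambda$ whose support $A$ is nonempty and satisfies
$$\lambda\ge\sigma z_{|A|}(\alpha).\tag{3}$$
Select one with the largest support. Denote its penalty, support, signs and size by $\hat\lambda$, $\hat A$, $\hat\zeta$ and $\hat k$. If there is none, select nothing.

**Theorem 2.** *For every $X$ with unit columns and every $\mu\in\mathbb R^n$, KnotStop satisfies*
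$$\mathbb E\left[\frac{\#\{j\in\hat A:\ \hat\zeta_j\theta_j(\hat\lambda)\le0\}}{\max(\hat k,1)}\right]\le\alpha.$$
*For orthonormal $X$ it coincides almost surely with BH, and equality holds when in addition $\mu=0$.*

The theorem allows $p>n$, duplicated columns, variables that leave the path, and means that are not linear in $X$. When the lasso solution is unique, one pass along the path computes the rule.

### 2.2 Unknown Noise Level and Noise Features

Persistence survives if $\sigma$ is estimated from a least-squares residual. Fix $\alpha_0\in(0,1)$. For $|A|=k$, put
$$\nu_k=n-k-2\sqrt{n\log\{2^k\tbinom pk/\alpha_0\}},\qquad\hat\sigma_A=\|y-P_Ay\|/\sqrt{\nu_k},$$
with $\hat\sigma_A=\infty$ if $\nu_k\le0$.

**Corollary 3.** *If $\sigma$ is replaced by $\hat\sigma_A$ in (3), the bound of Theorem 2 holds with $\alpha+\alpha_0$ in place of $\alpha$.*

The fitted-model null depends on the data. At a fixed penalty, the count $2p\bar\Phi(\lambda/\sigma)$ behind (3) is also valid for variables that are unrelated to the signal.

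**Theorem 4.** *Let $N$ be a set of columns that are orthogonal to $\mu$ and to every column outside $N$. Whatever the correlations within $N$, the support $A$ of any lasso solution at a fixed $\lambda$ satisfies*
$$\mathbb E|A\cap N|\le2|N|\,\bar\Phi(\lambda/\sigma).$$

This is the inequality conjectured by Breheny (2019), here for exactly orthogonal blocks and finite samples.

## 3. Model Selection and the Classical Nulls

For the classical nulls, the noise in one coefficient mixes the noise in many columns. We cannot bound this mixing for each variable without a large loss. For FDR control it is enough to bound its sum of squares, since a small fraction of the variables may be given up. We write $L_m=\log(8p/m)$.

### 3.1 Testing the Selected-Model and Full-Model Nulls for the Lasso

Measure the departure of a set $T$ from orthogonality by
$$\kappa(T)=\|G_T-G_T^{-1}\|_{\rm op},$$
with $\kappa(T)=\infty$ if $G_T$ is singular. If the eigenvalues of $G_T$ lie in $[1-\delta,1+\delta]$ and $\delta\le1/2$, then $\kappa(T)\le3\delta$.

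Fix an integer $s\ge0$. Let $K(A)\in[0,\infty]$ be any function of $X$ and $A$ such that
$$K(A)\ge\max_{|S|\le s}\kappa(A\cup S).$$
With $m=\min(|A|+s,\,p)$, define
$$\tau_k(A,\lambda)=\sigma z_k(\alpha_1)+K(A)\left(\lambda+\sigma\sqrt{L_m}\right)\sqrt{\frac{2m}{\alpha_2k}}.\tag{4}$$

**Procedure 2 (GuardedStop).** Let $\Lambda$ be either $(0,\infty)$ or a single fixed penalty. Call a nonempty set $B$ a *candidate* if some lasso solution $b$ at some $\lambda\in\Lambda$ has support $A\supseteq B$ and
$$|b_j|+\lambda\ge\tau_{|B|}(A,\lambda)\quad\text{for all }j\in B.$$
Select a largest candidate $\hat B$, with the signs $\hat\zeta$ of the corresponding solution. Write $\hat k=|\hat B|$, and $\hat A$ for the support of that solution. If there is no candidate, select nothing.

We may also allow only candidates with $B=A$. With $\Lambda=(0,\infty)$, this version is a stopping rule along the path.

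**Theorem 5.** *For every $X$ with unit columns and every $\mu$, both versions of GuardedStop satisfy*
$$\mathbb E\left[\max_{|S|\le s}\frac{\#\{j\in\hat B:\ \hat\zeta_j\beta_j^{\hat A\cup S}\le0\}}{\max(\hat k,1)}\right]\le\alpha_1+\alpha_2.$$
*In particular:*

*(a) With $s=0$ and $B=A$, the selected-model FDR is at most $\alpha_1+\alpha_2$.*

*(b) If $\mu=X\beta$ and $\beta$ has at most $s$ nonzero entries, the full-model FDR is at most $\alpha_1+\alpha_2$.*

The main statement needs no sparsity. It says that the reported signs withstand adjustment for any $s$ further variables, even if these are chosen after seeing the data.

For $s=0$ we can compute $K(A)=\kappa(A)$ from the selected columns. For $s>0$ the exact maximum is in general hard to compute, but any upper bound will do, such as one from a restricted isometry constant. For orthonormal $X$ we may take $K=0$, and the procedure with $\Lambda=(0,\infty)$ is then BH at level $\alpha_1$.

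### 3.2 Testing the Incremental and Complete Nulls for Any Path

Forward stepwise and least-angle regression need not satisfy (2). We can still cover them by paying the Benjamini–Yekutieli factor $h_p=\sum_{i\le p}1/i$.

Let $x_{j_1},x_{j_2},\dots$ be linearly independent columns, chosen from the data in any way, and let $M_k=\{j_1,\dots,j_k\}$. Let $u_1,u_2,\dots$ be their Gram–Schmidt orthonormalization. The incremental null at step $i$ is then $u_i^\top\mu=0$. Put
$$\Delta_k=\big\|(u_1-x_{j_1},\dots,u_k-x_{j_k})\big\|_{\rm op},\qquad t_k=\sigma z_k(\alpha_1/h_p)+\sigma\Delta_k\sqrt{8L_k/\alpha_2}.$$

**Procedure 3 (TrimmedStop).** Let $\hat k$ be the largest $k$ such that $|u_i^\top y|<t_k$ for at most $\alpha_3k$ of the steps $i\le k$, or $0$ if there is none. Select $M_{\hat k}$.

**Theorem 6.** *For every $X$ with unit columns, every $\mu$ and every path,*
$$\mathbb E\left[\frac{\#\{i\le\hat k:\ (u_i^\top y)(u_i^\top\mu)\le0\}}{\max(\hat k,1)}\right]\le\alpha_1+\alpha_2+\alpha_3.$$
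*The same bound therefore holds for the incremental FDR and for the complete-null FDR.*

The threshold $t_k$ depends on the design only through $p$ and the selected columns. Like BH, the rule can pass over weak early steps.

## 4. Power and Optimality

We now take $\mu=X\beta$, with $\beta$ having at most $s$ nonzero entries. We ask how large $k$ of these entries must be for *GuardedStop* to find them. The remaining entries are arbitrary.

**Theorem 7.** *Consider a sequence of problems with $\ell=\log(p/s)\to\infty$, in which $\kappa(T)\le\kappa\le1/12$ whenever $|T|\le3s$. Run GuardedStop, allowing $B\ne A$, with fixed $\alpha_1,\alpha_2$ and the single penalty*
$$\lambda=\sigma\sqrt{2\ell}\,/(1-6\kappa).$$
*Take $K(A)=\kappa$ if $|A|\le2s$ and $K(A)=\infty$ otherwise.*

*For each $\epsilon\in(0,1)$ there is a constant $C=C(\epsilon,\alpha_2)$ with the following property. Let $c$ be a fixed real number, and let $D$ be a set of $k$ coordinates, $1\le k\le s$, on which*
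$$|\beta_j|/\sigma\ge\sqrt{2\log(p/k)}+c+C\omega,\qquad\omega=\kappa\sqrt{s\ell/k}.$$
*Then the expected fraction of $D$ selected with the correct sign is at least $\Phi(c)-\epsilon-o(1)$.*

When $\omega\to0$, the limiting power is thus at least $\Phi(c)$ for signals of size $\sigma\{\sqrt{2\log(p/k)}+c\}$. This is the sharp boundary for orthonormal designs. There, as $k$ and $p/k$ grow, no procedure that selects $O(k)$ variables with probability tending to one has greater worst-case power (Abraham et al., 2024, Theorem 3).

Now let $X$ have independent Gaussian entries, with its columns then normalized, and suppose that $s\ell=o(n)$. With probability tending to one, we may take $\kappa=O(\sqrt{s\ell/n})$ (Baraniuk et al., 2008). The signal size that suffices is then
$$\sqrt{2\log(p/k)}+O\!\left(\frac{s\log(p/s)}{\sqrt{nk}}\right).\tag{5}$$
For $k=1$, the second term is the familiar bias of the debiased lasso, which limits inference on single coefficients to $s$ below about $\sqrt n$. Under FDR control this bias is shared among the $k$ discoveries. When $k$ is comparable to $s$, it vanishes as soon as $s\log^2(p/s)=o(n)$.

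Our last result shows that no procedure can avoid this term.

**Theorem 8.** *Fix $\gamma\in(0,1/2)$, and let $p\to\infty$ with $2\le2k\le s\le p^{1/2-\gamma}$ and $s\log p\le n$. Let $X$ be a normalized Gaussian design, and let $\mathcal X$ be any set of designs with $\mathbb P(X\in\mathcal X)\to1$. Suppose that a procedure has full-model FDR at most $\alpha$ for each design in $\mathcal X$ and each $s$-sparse coefficient vector.*

*Then there are $s$-sparse vectors $\beta$ having $k$ entries of size at least*
$$\frac\gamma{24}\cdot\frac{\sigma s\log p}{\sqrt{nk}},$$
*for which the procedure selects nothing with probability at least $1-\alpha-o(1)$. The probability is over $X$ and $\varepsilon$.*

In this range $\log(p/s)$ is comparable to $\log p$, so the second term of (5) is optimal up to a constant. The theorem also shows that the dependence of the margin on $s$ cannot be removed.

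## 5. Conclusions

The lasso path can be stopped by the uncorrected BH rule, with finite-sample FDR control for every design, provided that each variable is judged against the fit made without it. The classical nulls can be controlled by adding a margin. For the full-model null with $p>n$, this margin has the optimal order, and it is negligible for nearly linear sparsity when the discoveries are numerous.

Three limitations remain. First, the constants in the margins are conservative, and Procedures 2 and 3 may select little when the relevant columns are strongly correlated. Second, Theorem 4 concerns a fixed penalty, and we do not know whether *KnotStop* controls the FDR for noise features at its data-driven penalty. Third, the exact argument uses Gaussian noise.

## Appendix A. Proofs

The collections in Procedures 1 and 2 are defined by semialgebraic conditions on $(y,\lambda,b)$, so they are measurable. We use the bound of Laurent and Massart (2000),
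$$\mathbb P\left(\chi^2_d\le d-2\sqrt{dx}\right)\le e^{-x}.\tag{6}$$

**Proof of Lemma 1.** Write $z_k=z_k(\alpha)$. Fix $j$ and a sign $\zeta_0$, and decompose $\varepsilon=\varepsilon_\perp+\sigma t\zeta_0x_j$ with $\varepsilon_\perp$ orthogonal to $x_j$. Then $t=\zeta_0\xi_j/\sigma$ is standard normal and independent of $\varepsilon_\perp$. Condition on $\varepsilon_\perp$, and regard $\hat k$ as a function of $t$.

Let $\mathcal T$ be the set of $t$ for which some largest member of $\mathcal C(y)$ contains $j$ with sign $\zeta_0$, and $t\ge z_{\hat k(t)}$. By persistence, that member remains in the collection as $t$ increases. Hence
$$t\in\mathcal T,\quad t'\ge t\quad\Longrightarrow\quad\hat k(t')\ge\hat k(t).\tag{7}$$

If $\mathcal T$ is empty, this pair $(j,\zeta_0)$ contributes nothing. Otherwise let $k_*$ be the minimum of $\hat k$ on $\mathcal T$, attained at $t_0$. We claim that every $t\in\mathcal T$ satisfies $t\ge z_{k_*}$. If $t\ge t_0$, this holds because $t_0\ge z_{k_*}$. If $t<t_0$, then (7) gives $\hat k(t)\le k_*$, so $\hat k(t)=k_*$ and again $t\ge z_{k_*}$. Therefore
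$$\mathbb E\left[\frac{\mathbf 1\{t\in\mathcal T\}}{\max(\hat k(t),1)}\,\Big|\,\varepsilon_\perp\right]\le\frac{\bar\Phi(z_{k_*})}{k_*}=\frac\alpha{2p}.$$
Summing over the $2p$ pairs $(j,\zeta_0)$ proves the lemma. ∎

The next lemma connects a selection to the fit made without it.

**Lemma 9.** *If a lasso solution $b$ at $\lambda$ has $b_j\ne0$ with sign $\zeta_j$, then $\zeta_jx_j^\top\{y-\hat\mu^{(-j)}(\lambda)\}\ge\lambda$.*

*Proof.* Let $b'$ solve the lasso under the constraint $b'_j=0$, and let $r$ and $r'$ be the two residuals. Then
$$0\le\|r'-r\|^2=\sum_l(b_l-b'_l)(x_l^\top r'-x_l^\top r).$$
For $l\ne j$, the numbers $x_l^\top r$ and $x_l^\top r'$ are subgradients of $\lambda|\cdot|$ at $b_l$ and $b'_l$. The $l$th term is therefore nonpositive, by monotonicity of the subdifferential. So the $j$th term is nonnegative, which gives $\zeta_jx_j^\top r'\ge\zeta_jx_j^\top r=\lambda$. ∎

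**Proof of Theorem 2.** By (2), the signed supports that satisfy (3) form a persistent collection. For $j\in\hat A$, Lemma 9 gives
$$\hat\zeta_j\theta_j(\hat\lambda)\ge\hat\lambda-\hat\zeta_j\xi_j.$$
A false selection thus has $\hat\zeta_j\xi_j\ge\hat\lambda\ge\sigma z_{\hat k}(\alpha)$, and Lemma 1 gives the bound.

For orthonormal $X$, the support at $\lambda$ is $\{j:|x_j^\top y|>\lambda\}$. So $\hat k$ is the largest $k$ for which at least $k$ of the $|x_j^\top y|$ exceed $\sigma z_k(\alpha)$, and this is BH almost surely. If also $\mu=0$, every $\theta_j$ is zero. The FDR is then $\mathbb P(\hat k>0)$, which equals $\alpha$ by Simes (1986). ∎

**Proof of Corollary 3.** Moving $y$ along $x_j$ with $j\in A$ leaves $\hat\sigma_A$ unchanged, so the modified collection is persistent.

For a fixed $A$ of size $k$ with $\nu_k>0$, the variable $\|y-P_Ay\|^2/\sigma^2$ is noncentral chi-squared with at least $n-k$ degrees of freedom. It therefore stochastically dominates $\chi^2_{n-k}$, and (6) gives
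$$\mathbb P(\hat\sigma_A<\sigma)\le\alpha_02^{-k}\big/\tbinom pk.$$
So, outside an event of probability at most $\alpha_0$, we have $\hat\sigma_A\ge\sigma$ for every nonempty $A$. Outside that event a false selection again satisfies $\hat\zeta_j\xi_j\ge\sigma z_{\hat k}(\alpha)$. Apply Lemma 1. ∎

**Proof of Theorem 4.** The lasso objective separates into a problem for $N$ and one for its complement. The first depends on $y$ only through $X_N^\top y=X_N^\top\varepsilon$, so we may take its response to be $\varepsilon$.

Fix $j\in N$. The residual of the lasso of $\varepsilon$ on the columns $N\setminus\{j\}$ is the Euclidean projection of $\varepsilon$ onto the symmetric convex set
$$\{r:\ |x_l^\top r|\le\lambda\ \text{ for all } l\in N\setminus\{j\}\}.$$
Its inner product $f(\varepsilon)$ with $x_j$ is therefore an odd, 1-Lipschitz function, and has median zero. The Gaussian isoperimetric inequality (Borell, 1975) says that a 1-Lipschitz function of $\varepsilon$ exceeds its median by at least $\lambda$ with probability at most $\bar\Phi(\lambda/\sigma)$. By Lemma 9, $j\in A$ implies $|f(\varepsilon)|\ge\lambda$. Hence $\mathbb P(j\in A)\le2\bar\Phi(\lambda/\sigma)$, and we sum over $j\in N$. ∎

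Theorems 5–7 use two more lemmas. Note that $mL_m$ is increasing on $1\le m\le p$ and exceeds $2$.

**Lemma 10.** *There is a random variable $Q\ge0$ with $\mathbb EQ\le1$ such that, whenever $1\le m\le p$ and $|T|\le m$,*
$$\|P_T\varepsilon\|^2\le4\sigma^2(mL_m+Q)\le4\sigma^2mL_m(1+Q/2).$$

*Proof.* Let $Q$ be the positive part of $\max_{T\ne\emptyset}\{\|P_T\varepsilon\|^2/4\sigma^2-|T|L_{|T|}\}$. We have $\mathbb E\exp(\|P_T\varepsilon\|^2/4\sigma^2)\le2^{|T|/2}$ and $\binom pk\le(ep/k)^k$. By Markov's inequality and a union bound,
$$\mathbb P(Q>x)\le e^{-x}\sum_{k\ge1}(e\sqrt2/8)^k\le e^{-x}\qquad(x\ge0).$$
So $\mathbb EQ\le1$. The displayed inequalities follow from the two properties of $mL_m$. ∎

**Lemma 11.** *Suppose that $G_T$ is invertible and that $b$ solves the lasso at $\lambda$ among vectors supported on $T$. Let $r$ be its residual and put $d_j=b_j+x_j^\top r$. Then $d_T=\beta^T+\xi_T+g$, where*
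$$\|g\|\le\kappa(T)\left(\lambda\sqrt{|T|}+\tfrac12\|P_T\varepsilon\|\right).$$

*Proof.* Write $G=G_T$. From $X_T^\top r=G(\beta^T-b_T)+\xi_T$ we obtain
$$g=(G^{-1}-I)(\xi_T-X_T^\top r).$$
By (1), $\|X_T^\top r\|\le\lambda\sqrt{|T|}$. Also $\xi_T=G^{1/2}w$ for a vector $w$ with $\|w\|=\|P_T\varepsilon\|$. Every eigenvalue $v>0$ satisfies
$$|v^{-1}-1|\le|v-v^{-1}|,\qquad|v^{-1/2}-v^{1/2}|\le\tfrac12|v-v^{-1}|.$$
So $\|G^{-1}-I\|_{\rm op}\le\kappa(T)$ and $\|(G^{-1}-I)G^{1/2}\|_{\rm op}\le\kappa(T)/2$, and the bound follows. ∎

By (1), if $b_j\neq0$ then $d_j=\operatorname{sign}(b_j)(|b_j|+\lambda)$. If $b_j=0$ and $j\in T$, then $|d_j|\le\lambda$.

**Proof of Theorem 5.** The move (2) preserves $\lambda$, the support and the signs, and it decreases no $|b_l|$. So the signed candidates form a persistent collection, in both versions.

Suppose that $\hat k>0$. Let $\lambda$ and $m$ belong to the selected solution, and let $\eta$ be the second term of (4) at $k=\hat k$. Take any $S$ with $|S|\le s$, and put $T=\hat A\cup S$. Then $|T|\le m$ and $\kappa(T)\le K(\hat A)<\infty$. Lemmas 10 and 11 give
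$$\|g\|^2\le K(\hat A)^2\,m\left(\lambda+\sigma\sqrt{L_m}\right)^2(1+Q/2)=\tfrac12\eta^2\alpha_2\hat k\,(1+Q/2).$$
Hence at most $\frac12\alpha_2\hat k(1+Q/2)$ indices have $|g_j|>\eta$. This is also true if $\eta=0$, since then $g=0$.

Now let $j\in\hat B$ have $\hat\zeta_j\beta^T_j\le0$ and $|g_j|\le\eta$. Then
$$\hat\zeta_j\xi_j=\hat\zeta_j(d_j-\beta_j^T-g_j)\ge\sigma z_{\hat k}(\alpha_1).$$
So, for all $S$ at once, the false discovery proportion is at most the ratio in Lemma 1 at level $\alpha_1$, plus $\frac12\alpha_2(1+Q/2)$. Taking expectations proves the bound.

Part (a) is the case $S=\emptyset$. For (b), take $S$ to be the support of $\beta$, so that $\beta^T$ is the restriction of $\beta$ to $T$. ∎

**Proof of Theorem 6.** Suppose that $k=\hat k>0$, and write $z_i=z_i(\alpha_1/h_p)$ and $\eta=\sigma\Delta_k\sqrt{8L_k/\alpha_2}$. Each $u_i-x_{j_i}$ with $i\le k$ lies in the span of the columns in $M_k$. By Lemma 10,
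$$\sum_{i\le k}\{(u_i-x_{j_i})^\top\varepsilon\}^2\le\Delta_k^2\|P_{M_k}\varepsilon\|^2\le\tfrac12\eta^2\alpha_2k(1+Q/2).$$
Discard the steps with $|(u_i-x_{j_i})^\top\varepsilon|>\eta$, of which there are at most $\frac12\alpha_2k(1+Q/2)$. Discard also the at most $\alpha_3k$ steps with $|u_i^\top y|<t_k$. Any remaining false step has $|u_i^\top\varepsilon|\ge|u_i^\top y|\ge t_k$, and hence $|\xi_{j_i}|\ge\sigma z_k$.

With $z_0=\infty$, we have for every $k$
$$\frac{\#\{j:|\xi_j|\ge\sigma z_k\}}k\le\sum_{j=1}^p\sum_{i=1}^p\frac{\mathbf 1\{z_i\le|\xi_j|/\sigma<z_{i-1}\}}i.$$
Each indicator has mean $\alpha_1/(ph_p)$, so the right side has mean $\alpha_1$. Adding the three contributions gives the result. ∎

**Proof of Theorem 7.** Take $\sigma=1$ by scaling, and let $S$ be the support of $\beta$. Since $\kappa\le1/12$,
$$\sqrt{2\ell}\le\lambda\le(1+12\kappa)\sqrt{2\ell}\le2\sqrt{2\ell}.$$
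Let $\mathcal G$ be the event that $Q\le s\ell$ and that fewer than $s/2$ indices have $|\xi_j|\ge\sqrt{2\ell}$. The expected number of such indices is at most $s/\sqrt{\pi\ell}$, so $\mathbb P(\mathcal G)\to1$ by Markov's inequality. We work on $\mathcal G$, with $\ell$ large.

*Step 1: restricted solutions.* Let $T\supseteq S$ with $|T\setminus S|\le s$, and let $b$ solve the lasso on $T$. Lemma 10 with $m=2s$ gives $\frac12\|P_T\varepsilon\|\le\sqrt{4s\ell}\le\lambda\sqrt{2s}$. By Lemma 11,
$$d_T=\beta_T+\xi_T+g,\qquad\|g\|^2\le8\kappa^2\lambda^2s.\tag{8}$$
So fewer than $s/2$ indices have $|g_j|>6\kappa\lambda$. Since $\lambda-6\kappa\lambda=\sqrt{2\ell}$, we conclude that
$$\#\{j\in T\setminus S:\ |d_j|\ge\lambda\}<s.\tag{9}$$

*Step 2: the lasso solution is sparse and unique.* Let $b$ minimize the lasso objective over vectors with at most $s$ nonzero entries outside $S$. It solves the lasso on $S\cup\operatorname{supp}(b)$, so by (9) it has fewer than $s$ such entries. It is therefore still optimal when any one further coordinate is freed. Thus it satisfies (1) and is a global solution.

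Let $E=\{j:|x_j^\top r|=\lambda\}$. This set contains the support of every solution, and $|d_j|\ge\lambda$ on it. If $|E\setminus S|\ge s$, we could form $T$ from $S$ and $s$ elements of $E\setminus S$ that include $\operatorname{supp}(b)\setminus S$. This would contradict (9). So $|E\cup S|<2s$, these columns are linearly independent, and the solution is unique. Let $A$ be its support, and apply (8) with $T=A\cup S$.

*Step 3: the large coefficients are selected.* Put $\delta=\epsilon/3$ and
$$C=8/\sqrt\delta+17+11/\sqrt{\alpha_2\delta}.$$
By (8), $\|g\|^2\le64\omega^2k$. So at most $\delta k$ indices have $|g_j|>8\omega/\sqrt\delta$. Let $D'$ consist of the $j\in D$ with $|g_j|\le8\omega/\sqrt\delta$ and $\operatorname{sign}(\beta_j)\xi_j\ge-(c-\delta)$. For $j\in D'$,
$$\operatorname{sign}(\beta_j)\,d_j\ge\sqrt{2\log(p/k)}+\delta+\left(17+11/\sqrt{\alpha_2\delta}\right)\omega.\tag{10}$$
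Because $k\le s$, we have $\lambda\le\sqrt{2\log(p/k)}+17\omega$. Hence every $j\in D'$ lies in $A$ and has the correct sign.

Suppose that $k'=|D'|\ge\delta k$. From $\bar\Phi(x)\le\frac12e^{-x^2/2}$ and $p/k\to\infty$, we eventually have
$$z_{k'}(\alpha_1)\le\sqrt{2\log\{p/(\alpha_1\delta k)\}}\le\sqrt{2\log(p/k)}+\delta.$$
Also $m\le3s$ and $L_{3s}\le2\ell$, so $\sqrt m\,(\lambda+\sqrt{L_m})\le3\sqrt{6s\ell}$. The second term of $\tau_{k'}$ is then at most $11\omega/\sqrt{\alpha_2\delta}$. By (10), $D'$ is a candidate, and so $\hat k\ge k'$.

The threshold $\tau_k$ decreases in $k$. A largest candidate therefore contains every $j\in A$ with $|d_j|\ge\tau_{\hat k}$, since otherwise it could be enlarged. Hence $D'\subseteq\hat B$.

Whether or not $|D'|\ge\delta k$, the correctly selected fraction of $D$ is thus at least $|D'|/k-\delta$ on $\mathcal G$. Its expectation is at least $\Phi(c-\delta)-2\delta-\mathbb P(\mathcal G^c)$, which is at least $\Phi(c)-\epsilon-o(1)$. ∎

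**Proof of Theorem 8.** Take $\sigma=1$. Put
$$q=\lfloor s/2\rfloor,\qquad p'=p-k,\qquad\rho^2=\frac{\gamma q\log p}{4n}\le\frac1{16}.$$

*Step 1: two models.* Let $S$ be a uniformly random $q$-subset of the last $p'$ coordinates. Given $S$, we draw $n$ independent rows $(U,V,Y)\in\mathbb R^k\times\mathbb R^{p'}\times\mathbb R$. Let $Z$ be the matrix with rows $(U,V)/\sqrt n$, let $X$ be $Z$ with normalized columns, and let $y$ collect the values of $Y$. Write
$$a=k^{-1/2}\sum_jU_j,\qquad v_S=q^{-1/2}\sum_{l\in S}V_l,$$
and let $e$ be standard normal and independent of $(U,V)$.

- In model 1, $(U,V)$ is standard normal and $Y=\rho^2a+\rho\sqrt{1-\rho^2}\,v_S+e$.
- In model 0, $a$ and $v_S$ are jointly normal with mean zero, unit variances and correlation $\rho$. The components of $(U,V)$ orthogonal to these two directions are standard normal and independent of $(a,v_S)$. Finally, $Y=\rho v_S+e$.

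Let $\mathbb P_1$ and $\mathbb P_0$ be the resulting laws, with $S$ random. In both models $\operatorname{Var}Y=1+\rho^2$ and $\operatorname{Cov}(a,Y)=\rho^2$, so $(U,Y)$ has the same law. Let $\mathbb P_*$ be the law under which $(U,Y)$ has this common distribution and $V$ is standard normal and independent of it.

*Step 2: the models are indistinguishable.* Fix either model. Given $(U,Y)$, the law of $V$ is standard normal except in the direction of $v_S$, where
$$v_S\mid(U,Y)\sim\mathcal N(Rw,\,1-R^2).$$
Here $w$ is a standardized linear combination of $a$ and $Y$, and neither $w$ nor $R$ depends on $S$. The conditional variance is $1/\{1+\rho^2(1-\rho^2)\}$ in model 1, and $1-\rho^2$ times this in model 0. In both cases $R^2\le2\rho^2$.

By Mehler's formula, the likelihood ratio of one row against $\mathbb P_*$ is $\sum_{i\ge0}R^i\psi_i(w)\psi_i(v_S)$, where the $\psi_i$ are the orthonormal Hermite polynomials. Let $W_S$ be the likelihood ratio of all $n$ rows, and let $J=|S\cap S'|$. Since $v_S$ and $v_{S'}$ have correlation $J/q$ under $\mathbb P_*$,
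$$\mathbb E_*W_SW_{S'}=(1-R^2J/q)^{-n}\le\exp(4n\rho^2J/q)=p^{\gamma J}.$$
For independent uniform $S$ and $S'$ we have $\mathbb P(J\ge i)\le(q^2/p')^i/i!$. It follows that
$$\mathbb E\,p^{\gamma J}\le\exp(q^2p^\gamma/p')\to1.$$
So the chi-squared divergences of $\mathbb P_0$ and $\mathbb P_1$ from $\mathbb P_*$ tend to zero, and the three laws of $(Z,y)$ merge in total variation. In particular $\mathbb P_0(X\in\mathcal X)\to1$.

*Step 3: in model 0 almost every selection is false.* Let $W$ be the average of $W_S$ over all $S$, and $W^{(l)}$ its average over the sets that contain $l$. The posterior probability that $l\in S$ is $(q/p')W^{(l)}/W$. Applying the overlap bound to $S\setminus\{l\}$ and $S'\setminus\{l\}$ gives $\mathbb E_*(W^{(l)})^2\le2p^\gamma$ for large $p$. For the set $B$ selected by the procedure, we therefore have
$$\mathbb E_0\frac{|B\cap S|}{\max(|B|,1)}\le\frac q{p'}\,\mathbb E_*\max_lW^{(l)}\le\frac q{p'}\sqrt{2p'p^\gamma}\to0.$$

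Given $(Z,S)$, model 0 is a linear model in $X$ with support $S$. Its false discovery proportion is at least
$$\mathbf 1\{B\ne\emptyset\}-\frac{|B\cap S|}{\max(|B|,1)},$$
and has conditional mean at most $\alpha$ when $X\in\mathcal X$. Thus $\mathbb P_0(B\ne\emptyset)\le\alpha+o(1)$. By Step 2, also $\mathbb P_1(B\ne\emptyset)\le\alpha+o(1)$.

*Step 4: a fixed alternative.* In model 1, $X$ is a normalized Gaussian design and $y=X\beta+\varepsilon$, where $\beta$ has $k+q\le s$ nonzero entries. The vector $\beta$ is a function of $S$ and the column norms $\|Z_j\|$, so it is independent of $X$. Since $q\ge s/3$, its first $k$ entries are
$$\|Z_j\|\,\rho^2\sqrt{n/k}\ \ge\ \|Z_j\|\,\frac{\gamma s\log p}{12\sqrt{nk}}.$$
By (6), all of these $k$ norms are at least $1/2$ with probability at least $1-ke^{-9n/64}$, which tends to one. Averaging over $\beta$ on this event yields a fixed $\beta$ with the stated properties. ∎
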